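\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gexp}{\operatorname{gexp}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A splitting theorem for souls of Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a $1$-Lipschitz map from a nonnegatively curved Alexandrov space
$X$ to a compact Alexandrov space $S$ without boundary. We prove that if its
isometric sections cover a nonempty open set, then $X$ is a metric product with
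$S$ as a factor. This confirms a conjecture of Li and Rong: when the
Sharafutdinov retraction is integrable, the universal cover splits.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

Let $X$ be a complete noncompact Riemannian manifold of nonnegative sectional
curvature. It contains a compact totally convex submanifold $S$, the soul
\cite{CG}, and there is a short (that is, $1$-Lipschitz) retraction
$\varphi : X \rightarrow S$ \cite{Sh}. Perelman showed that $\varphi$ is a
Riemannian submersion \cite{Pe94}. If its horizontal distribution is
integrable then the universal cover of $X$ is a metric product, by work of
Strake \cite{St} and Yim \cite{Yi}. Walschap proved a corresponding result for
metric foliations \cite{Wa}.

The soul and the retraction also exist when $X$ is a finite-dimensional
Alexandrov space of nonnegative curvature \cite{Pe91}, but much less is known
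about them. Perelman's submetry conjecture says that $\varphi$ maps each ball
onto a ball of the same radius. It implies the soul conjecture, which says that
$S$ is a point if $X$ is positively curved on some open set. There are results
in codimension two \cite{Li}, in dimension four \cite{RW}, and when all normal
directions at a regular point of $S$ are tangent to rays \cite[Theorem E]{LR}.

Li and Rong call a submetry \emph{integrable} if each point $z$ of its domain
lies in a subset that is mapped isometrically onto a convex neighborhood of the
image of $z$, and whose directions at $z$ are exactly the horizontal ones. They
proved that an integrable submetry is a fiber bundle, which over a simply
connected base is trivialized by these subsets \cite[Theorem C]{LR}. They
conjectured that the theorem of Strake and Yim holds for Alexandrov spaces
\cite[Conjecture 0.11]{LR}, and verified this when the fibers are locally
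convex, and when $X$ is topologically nice with a soul of codimension two
\cite[Theorems C and F]{LR}.

We prove the conjecture under a much weaker hypothesis. The map need not be a
submetry, and the horizontal leaves need only be present in some open set. A
\emph{section} of a short map $\varphi : X \rightarrow S$ will mean a short map
$\sigma : S \rightarrow X$ with $\varphi \circ \sigma = \operatorname{Id}$.
Such a map preserves distances. All Alexandrov spaces in this paper are
complete, connected and finite-dimensional.

\begin{theorem} \label{main}
Let $X$ and $S$ be Alexandrov spaces of nonnegative curvature. Suppose that $S$
has no boundary and is compact, or more generally is the product of a compact
space and a Euclidean space. Let $\varphi : X \rightarrow S$ be a short map. If
the images of the sections of $\varphi$ cover a nonempty open subset of $X$,
then $X$ is isometric to a product $S \times Y$, with $\varphi$ corresponding
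to the projection.
\end{theorem}

\begin{corollary} \label{corLR}
Let $\varphi$ be an integrable submetry from a nonnegatively curved Alexandrov
space $X$ to a compact Alexandrov space $S$ without boundary. Then the lift of
$\varphi$ to the universal covers is the projection of a metric product
$\widetilde{X} = \widetilde{S} \times Y$. In particular,
\cite[Conjecture 0.11]{LR} is true.
\end{corollary}

Adapting Yim's terminology \cite{Yi}, a \emph{pseudo-soul} is the image of a
short map from the soul to $X$ that is homotopic to the inclusion.

\begin{corollary} \label{corsoul}
Let $X$ be a noncompact Alexandrov space of nonnegative curvature with soul
$S$. Either the union of the pseudo-souls is nowhere dense, or $X$ is isometric
to $S \times Y$ and every short retraction to $S$ that is homotopic to the
identity of $X$ is the projection. The second alternative holds if a
neighborhood of $S$ is a metric product $S \times B$, with $S$ as a slice.
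\end{corollary}

\begin{remark}
In the second alternative the submetry conjecture and the soul conjecture hold
for $X$, whatever its singularities. We do not prove these two conjectures in
general. The first alternative does occur, for example for
$(S^3 \times \R^2)/S^1$, and we say nothing further about it.
\end{remark}

\begin{remark}
Theorem \ref{main} fails if $S$ has boundary. Take $X$ to be the convex hull of
$[0,1]^2$ and the point $(\frac12, 2)$, and take $\varphi$ to be the first
coordinate.
\end{remark}

\begin{remark}
The Riemannian proofs use Jacobi fields along complete horizontal geodesics.
Here the geodesics of $S$ need not extend, and the cut locus of a section can
be dense. Our argument has two parts. First, if a function is constant along
sections then the reciprocal of its slope is concave on $S$. This is a metric
counterpart of the Riccati comparison in \cite{Wa} and of Wilking's transversal
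Jacobi equation \cite{Wi}. It gives a product structure on the open set covered
by sections. Second, this open set has no frontier. To see this we construct a
concave function whose gradient flow carries sections across any supposed
frontier. Its concavity is proved by transporting a variation along a geodesic,
using the elementary step of Petrunin's parallel transport \cite{Pt98}.
\end{remark}

Section \ref{section2} compares the distances between two sections in different
fibers. The local product structure is obtained in Section \ref{section3}.
Section \ref{section4} extends it to all of $X$ and derives the corollaries.

\section{Sections of a short map} \label{section2}

\subsection{Facts about Alexandrov spaces} \label{facts}

We write $|pq|$ for the distance. The vector $\log_p q \in T_p$ has length
$|pq|$ and points along a chosen shortest path from $p$ to $q$. A function is
$\lambda$-concave if subtracting $\lambda t^2/2$ makes it concave along every
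unit speed shortest path. Semiconcave functions are taken to be locally
Lipschitz.

Let $M$ be an $n$-dimensional Alexandrov space of nonnegative curvature without
boundary. Besides the first variation formula, the nonbranching of shortest
paths and the splitting and doubling theorems \cite{AKP,BGP,Pe91}, we use the
following facts.

\begin{enumerate}
\item[(F1)] The function $|p \, \cdot|^2$ is $2$-concave. There is a short map
$\gexp_p : T_pM \rightarrow M$ with $\gexp_p \circ \log_p = \operatorname{Id}$
\cite[Section 3]{Pt07}. In particular, the hinge comparison
$|qq'| \le |\log_p q - \log_p q'|$ holds.

\item[(F2)] A function $f$ that is semiconcave near $p$ has a gradient, which
satisfies $d_pf \le \langle \nabla_p f, \cdot \rangle$. It also has a
\emph{supporting vector} $s \in T_pM$, meaning that
$d_pf \le - \langle s, \cdot \rangle$. If $f$ is concave then its gradient flow
does not increase the lengths of curves, and
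$f(\gexp_p v) \le f(p) + d_pf(v)$ for small $v$. See
\cite[Sections 1--3]{Pt07}; the proofs are local.

\item[(F3)] A point is \emph{regular} if its tangent cone is $\R^n$. Regular
points have neighborhoods homeomorphic to $\R^n$, and the other points form a
set of Hausdorff dimension at most $n-2$ \cite{BGP}. A shortest path between
regular points consists of regular points \cite{Pt98}.

\item[(F4)] Near any $p \in M$ there is a function $f$ such that $-f$ is
$(-2)$-concave and $f(z)/|pz|^2 \rightarrow 1$ as $z \rightarrow p$ \cite{Ne}.

\item[(F5)] A locally concave function on an open subset of $M$ is weakly
superharmonic \cite{Pt11}. The set of nonregular points has zero capacity
\cite{KMS}. Thus if $M$ is compact and $K$ is a compact set of nonregular
points, then there are Lipschitz functions $\chi_j$, each vanishing near $K$,
that converge to $1$ in $W^{1,2}(M)$.

\item[(F6)] If $M$ is compact then a short map $M \rightarrow M$ that is
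homotopic to the identity is an isometry. Indeed, it is onto because $M$ has a
$\Z/2$-fundamental class \cite{GP,Mi}, and a short surjection of a compact
metric space to itself is an isometry.
\end{enumerate}

We also need invariance of domain.

\begin{lemma} \label{domain}
If $V \subset M$ is open and $F : V \rightarrow M$ is continuous and injective,
then $F(V)$ is open.
\end{lemma}
\begin{proof}
Let $E$ be the closed set of nonmanifold points of $M$. By (F3), its
topological dimension is at most $n-2$. Given $z \in V$, let $B \subset V$ be a
compact neighborhood of $z$. Let $W$ be a connected open neighborhood of $F(z)$
that misses the image of the frontier of $B$. By (F3), $W - E$ is a connected
manifold that is dense in $W$. The same is then true of
$W' = W - (E \cup F(E \cap B))$, since a closed subset of dimension at most
$n-2$ is nowhere dense in a connected $n$-manifold and does not disconnect it
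\cite{HW}. The set $F(B) \cap W'$ is closed in $W'$. It is open by Brouwer's
theorem, and it is nonempty because $F(B) \cap W$ has dimension $n$. Hence
$F(B)$ contains $W'$, and so contains $W$.
\end{proof}

\subsection{Two reductions} \label{reductions}

Suppose that $S = \R^m \times S_0$, with $S_0$ compact. A section embeds $\R^m$
isometrically in $X$. Hence $X = \R^m \times X_0$, and we may assume that
$\varphi(u, z_0) = (u, s_0)$ for some $z_0$, $s_0$ and all $u \in \R^m$. The
first component $\varphi_1$ of $\varphi$ satisfies
\[
|\varphi_1(u,z) - u'|^2 \le |u - u'|^2 + |zz_0|^2
\]
for all $u'$, so $\varphi_1(u,z) = u$. As $\varphi$ is short, its second
component is then independent of $u$. For the same reason, every section is the
product of the identity map of $\R^m$ with a section over $S_0$. It therefore
suffices to prove Theorem \ref{main} for compact $S$.

Next, suppose that $X$ has boundary. Compose $\varphi$ with the folding map
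from the double $DX$ to $X$. The hypothesis of the theorem holds for $DX$. If
the conclusion also holds, then $DX = S \times Y'$ and the sections are exactly
the slices $S \times \{y\}$. Folding the slice through a point of $X$ gives a
section through the same point, which must be the same slice. Hence $X$ is a
union of slices, and the theorem holds for $X$.

From now until the proof of Theorem \ref{main} is complete, we assume that $X$
has no boundary and that $S$ is compact, of dimension $k \ge 1$.

\subsection{Distances between sections} \label{distances}

Let ${\mathcal S}$ be the set of sections, with the uniform topology. We
sometimes identify a section with its image. Closed bounded subsets of
${\mathcal S}$ are compact, so the union $H$ of all sections is closed in $X$.
For $\sigma, \tau \in {\mathcal S}$ and $x, x' \in S$, we have
\begin{equation} \label{basic}
|xx'| \le |\sigma(x) \tau(x')|, \qquad
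|\sigma(x) \tau(x)| \le 2 \, |\sigma(x) \tau(x')|.
\end{equation}
The differential $d\sigma$ embeds $T_xS$ isometrically as a convex subcone of
$T_{\sigma(x)}X$.

\begin{lemma} \label{cones}
Let $\sigma \in {\mathcal S}$ and $z = \sigma(x)$.
\begin{enumerate}
\item For each $v \in T_zX$ there is some $\overline{v} \in T_xS$ such that
$\langle v, d\sigma(\xi) \rangle \ge \langle \overline{v}, \xi \rangle$ for all
$\xi \in T_xS$.
\item If $z$ is regular in $X$ then $x$ is regular in $S$. In this case
$\sigma \circ \varphi$ is differentiable at $z$, and its differential is the
orthogonal projection to $d\sigma(T_xS)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $- \langle v, \cdot \rangle$ on $T_zX$ is a multiple of a Busemann
function and is concave. Let $\overline{v}$ be a supporting vector, at the
origin, of its pullback to $T_xS$. This proves (1).

A closed convex cone without boundary in a Euclidean space is a linear
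subspace, so $x$ is regular in (2). Any blowup of $\sigma \circ \varphi$ at $z$
is a short retraction to this subspace. The only such retraction is the
orthogonal projection.
\end{proof}

\begin{definition}
A finite set $A \subset S$ \emph{surrounds} $x$ if $x \notin A$ and every
direction at $x$ is within an angle $\pi/3$ of the direction of some shortest
path from $x$ to a point of $A$. Let $S^\circ$ be the set of points having a
neighborhood, homeomorphic to $\R^k$, all of whose points are surrounded by a
single finite set.
\end{definition}

Every point is surrounded by some finite set, since the directions of shortest
paths are dense in the compact space of directions. The set $S^\circ$ is open.
By the theory of strainers \cite[Section 9]{BGP}, it contains the regular
points. Hence it is dense and connected.

The next lemma moves two sections along a gradient curve. For submetries,
lifts of gradient flows are used in this way in \cite[Section 1]{LR}.

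\begin{lemma} \label{transport}
Suppose that $A$ surrounds $x$, and put $\ell = \dist(x, A)$. Given
$\sigma, \tau \in {\mathcal S}$, put $D(y) = |\sigma(y)\tau(y)|$. If
$|xx'| \le \ell/8$ and $D(x') \le \ell/32$ then
\begin{equation} \label{transportineq}
D(x) \le e^{16 |xx'|/\ell} \, D(x').
\end{equation}
\end{lemma}
\begin{proof}
Put $f(y) = \min_{a \in A} (|ya| - |xa|)$ and $\lambda = 2/\ell$. On
$B(x, \ell/2)$ the function $f$ is $\lambda$-concave, and hinge comparison
gives $f(y) \le -|xy|/4$. Also $f(x) = 0$. Let $\alpha$ be the gradient curve
of $f$ starting at $x'$. If $\eta$ is a direction from $\alpha(t)$ to $x$, then
\[
\frac{d^+}{dt} |x \alpha(t)| \le - \langle \eta, \nabla f \rangle
\le - df(\eta) \le - \frac14 + \frac{|x\alpha(t)|}{\ell} \le - \frac18.
\]
Hence $\alpha$ reaches $x$ in time at most $8|xx'|$.

Define a function on $X$ by
\[
\widetilde{f}(z) = \min_{a \in A}
\Big( \min \big( |z \sigma(a)|, |z \tau(a)| \big) - |xa| \Big).
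\]
By (\ref{basic}), $\widetilde{f} \circ \sigma = \widetilde{f} \circ \tau = f$.
Put $y = \alpha(t)$ and take $v \in T_{\sigma(y)}X$. Suppose that $a$ realizes
the minimum in $f(y)$, and that $\xi$ is a direction from $y$ to $a$. With
$\overline{v}$ as in Lemma \ref{cones}, we have
$d\widetilde{f}(v) \le - \langle v, d\sigma(\xi) \rangle
\le - \langle \overline{v}, \xi \rangle$. Minimizing over $a$ and $\xi$ gives
\begin{equation} \label{lift}
d\widetilde{f}(v) \le df(\overline{v})
\le \langle \nabla f, \overline{v} \rangle
\le \langle d\sigma(\nabla f), v \rangle.
\end{equation}
The same holds with $\tau$ in place of $\sigma$.

Suppose that $0 < D(y) \le \ell/4$. Then $\widetilde{f}$ is $\lambda$-concave
along a shortest path from $\sigma(y)$ to $\tau(y)$, and takes the same value
at its two ends. If $v$ and $v'$ are the directions of the path at its ends,
pointing inward, then
$d\widetilde{f}(v) + d\widetilde{f}(v') \ge - \lambda D(y)$. By the first
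variation inequality and (\ref{lift}),
\[
\frac{d^+}{dt} D(\alpha(t)) \le
- \langle d\sigma(\nabla f), v \rangle - \langle d\tau(\nabla f), v' \rangle
\le \lambda D(\alpha(t)).
\]
Since $e^2/32 < 1/4$, the bound $D \le \ell/4$ persists until $\alpha$ reaches
$x$. Integration gives (\ref{transportineq}).
\end{proof}

Near a point of $S^\circ$ we can interchange $x$ and $x'$ in Lemma
\ref{transport}, with locally uniform constants. In particular, the zero set of
$D$ is open and closed in $S^\circ$. Thus each point
$z \in H \cap \varphi^{-1}(S^\circ)$ lies on exactly one section, which we
denote by $\sigma_z$. By compactness and uniqueness, $\sigma_z$ depends
continuously on $z$.

\section{The local product structure} \label{section3}

Let $U$ be the interior of $H$, which is nonempty by hypothesis. Put
$U^\circ = U \cap \varphi^{-1}(S^\circ)$. By Lemma \ref{cones}, the regular
points of $U$ lie in $U^\circ$.

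\begin{lemma} \label{open}
If a section $\sigma$ meets $U$ then $\sigma(S^\circ) \subset U$.
\end{lemma}
\begin{proof}
There is some $x \in S^\circ$ with $\sigma(x) \in U$. Given $x' \in S^\circ$,
choose a homeomorphism $g$ between neighborhoods of $x$ and $x'$ in $S^\circ$,
with $g(x) = x'$. The map $z \mapsto \sigma_z(g(\varphi(z)))$ is defined,
continuous and injective on a neighborhood of $\sigma(x)$. Its image lies in
$H$, contains $\sigma(x')$ and is open by Lemma \ref{domain}.
\end{proof}

\subsection{Concavity of the reciprocal slope} \label{slope}

Fix $x_0 \in S^\circ$ and $a \in X$. Define $\psi : {\mathcal S} \rightarrow \R$
by $\psi(\sigma) = |a \, \sigma(x_0)|$. For $\sigma \in {\mathcal S}$ and
$x \in S^\circ$, put
\begin{equation} \label{Ldef}
L(\sigma, x) = \limsup_{\substack{\tau, \tau' \rightarrow \sigma \\ \tau \neq \tau'}}
\frac{|\psi(\tau) - \psi(\tau')|}{|\tau(x) \tau'(x)|},
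\end{equation}
with $L(\sigma, x) = 0$ if $\sigma$ is isolated. Clearly
$L(\sigma, x_0) \le 1$. By Lemma \ref{transport}, each point of $S^\circ$ has a
neighborhood on which $L(\sigma, x') \le e^{C|xx'|} L(\sigma, x)$, with $C$
independent of $\sigma$. It follows that $L$ is finite and upper semicontinuous
on ${\mathcal S} \times S^\circ$. It also follows that $L(\sigma, \cdot)$
either vanishes identically, or is positive and locally Lipschitz.

\begin{lemma} \label{path}
Let $c : [0,T] \rightarrow U$ be a constant speed shortest path between regular
points $z$ and $z'$. Then
\begin{equation} \label{pathineq}
|\psi(\sigma_z) - \psi(\sigma_{z'})|^2 \le
\left( |zz'|^2 - |\varphi(z)\varphi(z')|^2 \right)
\frac{1}{T} \int_0^T L \big( \sigma_{c(s)}, \varphi(c(s)) \big)^2 \, ds.
\end{equation}
\end{lemma}
\begin{proof}
All points of $c$ are regular. Write $\sigma_s = \sigma_{c(s)}$ and
$x_s = \varphi(c(s))$. Let $v$ be the speed of $c$. By Lemma \ref{cones}(2),
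the curve $x_s$ has a right-hand speed $u(s)$, and as
$\epsilon \rightarrow 0^+$,
\[
|\sigma_s(x_{s+\epsilon}) \, \sigma_{s+\epsilon}(x_{s+\epsilon})| =
|\sigma_s(\varphi(c(s+\epsilon))) \, c(s+\epsilon)| =
\epsilon \sqrt{v^2 - u(s)^2} + o(\epsilon).
\]
By Lemma \ref{transport}, the right-hand side also bounds
$|\sigma_s(x_s) \, \sigma_{s+\epsilon}(x_s)|$. Hence the right Dini derivatives
of the continuous function $\psi(\sigma_s)$ are bounded in absolute value by
$L(\sigma_s, x_s) \sqrt{v^2 - u(s)^2}$. Now integrate, apply the Cauchy-Schwarz
inequality, and use
\[
\int_0^T (v^2 - u^2) \, ds \le
\frac{|zz'|^2 - |\varphi(z)\varphi(z')|^2}{T}. \qedhere
\]
\end{proof}

\begin{lemma} \label{constant}
If $\sigma$ meets $U$ then $L(\sigma, \cdot)$ is constant on $S^\circ$. In
particular, it is at most one.
\end{lemma}
\begin{proof}
We may assume that $L(\sigma, \cdot)$ is positive. Put
$\Theta = 1/L(\sigma, \cdot)$. We first show that $\Theta$ is concave along
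shortest paths in $S^\circ$.

Let $\gamma : [-b, b] \rightarrow S^\circ$ be a unit speed shortest path, and
put $\theta = \Theta \circ \gamma$. For $0 < |t| < b$, put
\[
m(t) = \left( \frac{1}{t} \int_0^t \theta(s)^{-2} \, ds \right)^{-1}.
\]
Choose sections $\tau_i \neq \tau_i'$, converging to $\sigma$, that realize the
upper limit in (\ref{Ldef}) at $\gamma(0)$. Put
$\Delta_i = |\psi(\tau_i) - \psi(\tau_i')|$ and
\[
g_i(t) = |\tau_i'(\gamma(0)) \, \tau_i(\gamma(t))|^2 - t^2.
\]
Then $g_i(0)/\Delta_i^2 \rightarrow \theta(0)^2$. By (F1), $g_i$ is concave.

Fix $t$. The only shortest path from $\sigma(\gamma(0))$ to $\sigma(\gamma(t))$
is the arc of $\sigma \circ \gamma$, because this arc extends as a shortest
path. By Lemma \ref{open}, it lies in $U^\circ$. Shortest paths between points
$z$ and $z'$ converge to this arc as $z$ and $z'$ approach its ends. Given
$\eta > 0$, Lemma \ref{path} and the upper semicontinuity of $L$ therefore give
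\[
|\psi(\sigma_z) - \psi(\sigma_{z'})|^2 \le
\left( m(t)^{-1} + \eta \right)
\left( |zz'|^2 - |\varphi(z)\varphi(z')|^2 \right)
\]
for all regular $z$ and $z'$ close enough to the two ends. By continuity, the
regularity assumption can be dropped. Taking $z = \tau_i'(\gamma(0))$ and
$z' = \tau_i(\gamma(t))$, we obtain $\liminf_i g_i(t)/\Delta_i^2 \ge m(t)$. The
concavity of $g_i$ now implies that
\begin{equation} \label{mean}
m(t) + m(-t) \le 2 \, \theta(0)^2.
\end{equation}

Suppose that $\Theta$ fails to be concave along some shortest path in
$S^\circ$. Then it is touched from below, at an interior point of the path, by
a strictly convex parabola. We can therefore choose $\gamma$ so that
$\theta(s) \ge \theta(0) + \beta s + \kappa s^2$, with $\kappa > 0$. For the
affine function $\theta(0) + \beta s$, the quantity $m(t)$ is exactly
$\theta(0)(\theta(0) + \beta t)$. Including the quadratic term gives
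\[
m(t) \ge \theta(0)(\theta(0) + \beta t) +
\frac23 \, \kappa \, \theta(0) \, t^2 + O(|t|^3).
\]
This contradicts (\ref{mean}), and proves the concavity of $\Theta$.

By (F5), $\Theta$ is superharmonic on $S^\circ$. Let $\chi$ be a Lipschitz
function with compact support in $S^\circ$. Using $\chi^2/\Theta$ as a test
function gives
\[
\int_S \chi^2 \, |\nabla \log \Theta|^2 \le 4 \int_S |\nabla \chi|^2.
\]
Apply this to the functions $\chi_j$ from (F5), with $K = S - S^\circ$. In the
limit we find that $\nabla \Theta = 0$ almost everywhere. Since $S^\circ$ is
connected, the lemma follows.
\end{proof}

Let $z$ and $z'$ be regular points that are joined by a shortest path in $U$.
Lemmas \ref{path} and \ref{constant}, with $a = \sigma_z(x_0)$, show that
\begin{equation} \label{lower}
|\sigma_z(x_0) \, \sigma_{z'}(x_0)|^2 + |\varphi(z) \varphi(z')|^2 \le |zz'|^2.
\end{equation}
Here $x_0 \in S^\circ$ is arbitrary.

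\subsection{Splitting of the interior} \label{interior}

\begin{proposition} \label{local}
\ 
\begin{enumerate}
\item A section that meets $U$ is contained in $U$. Distinct sections in $U$
are disjoint.
\item If $\sigma \subset U$ then
$R(\sigma) = \dist(\sigma(x), X - U) \in (0, \infty]$ is independent of $x$.
\item Suppose that $\sigma \subset U$, $\tau \in {\mathcal S}$ and
$|\sigma(x) \tau(x')| < R(\sigma)$. Then for every $y \in S$,
\begin{equation} \label{product}
|\sigma(x) \tau(x')|^2 = |xx'|^2 + |\sigma(y) \tau(y)|^2.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\sigma$ meets $U$. Fix $x_0 \in S^\circ$. By Lemma \ref{open},
some closed ball $\overline{B}(\sigma(x_0), 2r)$ lies in $U$. Let $z$ be a
regular point of $X$ whose distance from $\sigma(S)$ is less than $r$. Then
$|z \sigma(x)| < r$ for some $x \in S^\circ$. As $\sigma(x) \in U^\circ$, there
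is a regular point $z' \in U^\circ$ with $|zz'| < r$ and
$|\sigma_{z'}(x_0) \sigma(x_0)| < r$. Let $c$ be a shortest path from $z'$ to
$z$. As long as $c(s)$ remains in $U$, inequality (\ref{lower}) shows that
$\sigma_{c(s)}(x_0) \in B(\sigma(x_0), 2r)$.

Suppose that $c(s_1)$ is the first point of $c$ outside of $U$. A subsequential
limit of the sections $\sigma_{c(s)}$, as $s \rightarrow s_1$, passes through
$c(s_1)$ and meets $U$. Since $c(s_1)$ is regular, Lemma \ref{cones} shows that
it lies over $S^\circ$. This contradicts Lemma \ref{open}. Hence $z \in U$.
Regular points are dense and $H$ is closed, so $H$ contains the
$r$-neighborhood of $\sigma(S)$. Thus $\sigma \subset U$.

Next, let $\sigma$ and $\tau$ be sections in $U$. Suppose that all shortest
paths from $\sigma(x)$ to $\tau(x')$ lie in $U$. The same is then true for all
nearby pairs of points. Approximate $x$ and $x'$ by points of $S^\circ$, and
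approximate their images by regular points. From (\ref{lower}), we get
\begin{equation} \label{lower2}
|\sigma(y) \tau(y)|^2 + |xx'|^2 \le |\sigma(x) \tau(x')|^2
\end{equation}
for $y \in S^\circ$, and hence for all $y \in S$. In particular, if
$\sigma(x) = \tau(x)$ then $\sigma = \tau$. This proves (1).

For (2), we may assume that $U \neq X$. Let $c : [0,r] \rightarrow X$ be a unit
speed shortest path from $\sigma(x)$ to a nearest point of $X - U$. For
$s < r$, let $\sigma_s$ be the section through $c(s)$. By (\ref{lower2}), the
curve $s \mapsto \sigma_s(y)$ is short for each $y$. Hence $\sigma_s$ converges,
as $s \rightarrow r$, to a section through $c(r)$. By (1), the limit is
disjoint from $U$. Thus $\dist(\sigma(y), X - U) \le r$ for all $y$, which
proves (2).

In the situation of (3), inequality (\ref{lower2}) applies. It shows that
$|\sigma(y)\tau(y)| < R(\sigma)$ for all $y$. Applying it again with $x = x'$
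arbitrary, we see that $|\sigma(y)\tau(y)|$ is a constant $d$. It also shows
that $\tau(x)$ is a local minimum point of the distance from $\sigma(x)$ on
$\tau(S)$. Put $v = \log_{\tau(x)} \sigma(x)$. By the first variation formula,
$\langle v, d\tau(\xi) \rangle \le 0$ for all $\xi \in T_xS$. The vector
$\overline{v}$ of Lemma \ref{cones}(1) must then vanish, so
$\langle v, d\tau(\xi) \rangle = 0$ for all $\xi$. Hinge comparison gives
$|\sigma(x)\tau(x')|^2 \le d^2 + |xx'|^2$. Together with (\ref{lower2}), this
proves (3).
\end{proof}

\section{Continuation of the product structure} \label{section4}

Our goal is to show that $U = X$. We suppose that $U \neq X$ and derive a
contradiction.

\subsection{Sections near the frontier} \label{frontier}

Take a section in $U$, and let $2R$ be its distance from $X - U$. The proof of
Proposition \ref{local}(2) joins it to a section outside of $U$. Reversing the
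parameter, we obtain sections $q_t$, $t \in [0, 2R]$, with the following
properties. The section $p = q_0$ is disjoint from $U$. For each $y \in S$, the
curve $t \mapsto q_t(y)$ is a unit speed shortest path. For $t > 0$, we have
$q_t \subset U$ and $R(q_t) = t$.

Put $o = q_R$. The shortest path from $p(y)$ to $o(y)$ is unique, since it
extends beyond $o(y)$. Fix $x_0 \in S$. For $\delta > 0$, let
${\mathcal N}_\delta$ be the set of sections $\tau$ with
\begin{equation} \label{Ndef}
|\tau(x_0) o(x_0)| \le R - \delta/2, \qquad |\tau(x_0) p(x_0)| \le 100 \, \delta.
\end{equation}
Such a section lies in $U$ and has $R(\tau) \ge \delta/2$. Shortest paths from
$\tau$ to $p$ may leave $U$, where we know nothing about the geometry. The next
lemma says that this does not matter to first order.

\begin{lemma} \label{uniform}
If $\delta$ is sufficiently small then for all $\tau \in {\mathcal N}_\delta$
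and $x \in S$,
\begin{equation} \label{uniformineq}
\Big| \, |\tau(x) p(x)| - |\tau(x_0) p(x_0)| \, \Big| \le \delta.
\end{equation}
\end{lemma}
\begin{proof}
Take sequences $\delta_i \rightarrow 0$, $\tau_i \in {\mathcal N}_{\delta_i}$
and $x_i \rightarrow x$. Put $s_i = 2 \cdot 10^4 \, \delta_i$ and
\[
a_i(y) = |\tau_i(y) p(y)|, \qquad b_i(y) = |\tau_i(y) q_{s_i}(y)|, \qquad
t_i = R - |\tau_i(y) o(y)|.
\]
By Proposition \ref{local}(3), $t_i$ is independent of $y$. We have
$\delta_i/2 \le t_i \le 100 \, \delta_i$. It suffices to show that
$a_i(x_i) = a_i(x_0) + o(\delta_i)$.

The function $s \mapsto |\tau_i(y) q_s(y)|^2 - s^2$ is concave on $[0,R]$.
Hence for every $y$,
\begin{equation} \label{blower}
b_i(y)^2 \ge \left( 1 - \frac{s_i}{R} \right) a_i(y)^2 + s_i^2 - 2 s_i t_i.
\end{equation}
Now fix a point $y$ for which $a_i(y) = O(\delta_i)$. Let $\xi$ be the
direction from $p(y)$ to $o(y)$. Since the shortest path is unique, the first
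variation formula gives
$\langle \log_{p(y)} \tau_i(y), \xi \rangle = t_i + o(\delta_i)$. By hinge
comparison at $p(y)$,
\begin{equation} \label{bupper}
b_i(y)^2 \le a_i(y)^2 + s_i^2 - 2 s_i t_i + o(\delta_i^2).
\end{equation}

For $y = x_0$, this gives
$b_i(x_0)^2 \le s_i^2 - 10^4 \delta_i^2 + o(\delta_i^2)$. Thus
$b_i(x_0) < s_i = R(q_{s_i})$ for large $i$. By Proposition \ref{local}(3), the
function $b_i$ is then constant on $S$. Combining (\ref{blower}) at $y$ with
(\ref{bupper}) at $x_0$ gives
\[
a_i(y) \le a_i(x_0) + o(\delta_i),
\]
uniformly in $y$. In particular, (\ref{bupper}) applies at $x$. Combining it
with (\ref{blower}) at $x_0$ gives $a_i(x_0) \le a_i(x) + o(\delta_i)$.
Finally, Lemma \ref{transport} gives $a_i(x) \le (1 + o(1)) \, a_i(x_i)$. The
lemma follows.
\end{proof}

\subsection{Construction of a concave function} \label{concave}

Let $f$ be the function from (F4) at the point $p(x_0)$. Choose $\rho < R/2$ so
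that $f$ is defined on $B(p(x_0), \rho)$ and satisfies
$0 \le f \le 2 \, |p(x_0) \, \cdot|^2$ there. On this ball the distance from
$o(x_0)$ is $(2/R)$-concave, so
\[
w_0 = |o(x_0) \, \cdot| - \frac{f}{R}
\]
is concave.

Define $\Pi : U \rightarrow X$ by $\Pi(\tau(x)) = \tau(x_0)$. By Proposition
\ref{local}, the map $(\varphi, \Pi) : U \rightarrow S \times X$ locally
preserves distances. Hence $\Pi$ takes sufficiently short geodesics to constant
speed geodesics, possibly of speed zero. It follows that $w = w_0 \circ \Pi$ is
locally concave on the open set $\Pi^{-1}(B(p(x_0), \rho))$.

Fix $\delta > 0$ so small that Lemma \ref{uniform} holds, $100 \, \delta < \rho$
and $4 \cdot 10^4 \, \delta \le R$. Let $Z$ be the union of the sections $\tau$
that satisfy
\begin{equation} \label{Zdef}
|\tau(x_0) p(x_0)| \le 100 \, \delta, \qquad w_0(\tau(x_0)) \le R - \delta.
\end{equation}
The first condition implies that $f(\tau(x_0))/R \le \delta/2$, so these
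sections belong to ${\mathcal N}_\delta$. Thus $Z$ is a compact subset of $U$,
at distance at least $\delta/2$ from $X - U$. It contains $q_\delta$. Put
\[
h = \dist(\cdot, Z), \qquad
\Omega = \{ y \in X - Z \: : \: \dist(y, p(S)) < 20 \, \delta \}.
\]

The following lemma is a local form of Perelman's theorem on the concavity of
the distance to the boundary \cite{Pe91}.

\begin{lemma} \label{hconcave}
The function $h$ is concave along every shortest path in $\Omega$.
\end{lemma}
\begin{proof}
Given $y \in \Omega$, let $z$ be a nearest point of $Z$, and put $d = |yz|$. As
$q_\delta \subset Z$, we have $d < 21 \, \delta$ and
$\dist(z, p(S)) < 41 \, \delta$. Let $\tau$ be the section through $z$. By
(\ref{basic}) and (\ref{uniformineq}), we have
$|\tau(x_0) p(x_0)| < 83 \, \delta$. Hence in a neighborhood of $z$, the set
$Z$ coincides with $\{ w \le R - \delta \}$.

Let $s$ be a supporting vector of $w$ at $z$. Let $\xi$ be the direction of any
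shortest path from $z$ to $y$. This path leaves $Z$ at once and $w$ is concave,
so $d_zw(\xi) > 0$. Thus $s \neq 0$, and the angle between $s$ and $\xi$
exceeds $\pi/2$. If $v$ is a direction with $\langle s, v \rangle > 0$ then
$d_zw(v) < 0$, so $v$ points into $Z$. As $z$ is nearest to $y$, it follows
that $\langle v, \xi \rangle \le 0$. Taking $v$ on a shortest path in the space
of directions from $s/|s|$ to $\xi$, at a distance just below $\pi/2$ from
$s/|s|$, we conclude that $s$ and $\xi$ are opposite. Consequently, the
shortest path from $z$ to $y$ is unique, the cone $T_zX$ splits as
$\R \xi \times K$, and
\begin{equation} \label{support}
d_zw \le |s| \, \langle \xi, \cdot \rangle.
\end{equation}

Let $y_+$ and $y_-$ be the points at distance $\epsilon$ on either side of $y$,
along a shortest path through $y$. Write
\[
\log_z y_\pm = (h_\pm, v_\pm) \in \R \times K.
\]
As $\epsilon \rightarrow 0$, we have $h_\pm \rightarrow d$ and
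$v_\pm \rightarrow 0$. Put $z_\pm = \gexp_z(0, v_\pm)$. For small $\epsilon$,
(F2) and (\ref{support}) give $w(z_\pm) \le w(z)$, so $z_\pm \in Z$. Since
$\gexp_z$ is short,
\[
h(y_\pm) \le |y_\pm z_\pm| \le h_\pm.
\]
Hinge comparison at $z$ gives
$\epsilon^2 \le d^2 + |zy_\pm|^2 - 2 d h_\pm$. By (F1), we also have
$|zy_+|^2 + |zy_-|^2 \le 2d^2 + 2\epsilon^2$. Adding these inequalities yields
$h_+ + h_- \le 2d$. Therefore
\[
h(y_+) + h(y_-) \le 2 \, h(y)
\]
for all sufficiently small $\epsilon$. A continuous function on an interval
that has this property at every interior point is concave.
\end{proof}

\subsection{Proofs of the theorem and its corollaries} \label{proofs}

Let $y$ be any point of $B(p(x_0), \delta/4)$. We will construct a section
through $y$. Note that $y \notin Z$. Let $z$ be a nearest point of $Z$, and let
$\tau$ be the section through $z$. Since $q_\delta \subset Z$, we have
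$|yz| \le 5\delta/4$ and $|z \, p(x_0)| \le 3\delta/2$. By (\ref{basic}) and
(\ref{uniformineq}), it follows that $|\tau(x) p(x)| \le 5\delta$ for all
$x \in S$.

Choose a point $y_1$ in the interior of a shortest path from $z$ to $y$, with
$|zy_1| < \delta/2$. It lies in $U - Z$. By Proposition \ref{local}, the
section $\tau_1$ through $y_1$ is disjoint from $Z$ and is uniformly within
$\delta/2$ of $\tau$.

Let $\Phi_t$ be the gradient flow of $h$, and put $T = |y_1y|$. The flow has
speed at most one and does not decrease $h$. Hence $\Phi_t \circ \tau_1$ is
defined for $t \in [0,T]$, and takes values in a compact subset of $\Omega$. By
Lemma \ref{hconcave} and (F2), it is a short map from $S$ to $X$. The segment
from $y_1$ to $y$ is a gradient curve of $h$, so $y$ is in the image of
$\Phi_T \circ \tau_1$.

The map $I = \varphi \circ \Phi_T \circ \tau_1 : S \rightarrow S$ is short and
is homotopic to the identity. By (F6), it is an isometry. Then
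$\Phi_T \circ \tau_1 \circ I^{-1}$ is a section through $y$.

We have shown that $B(p(x_0), \delta/4) \subset H$. This contradicts the fact
that $p(x_0) \notin U$. Hence $U = X$. Now $R(\sigma) = \infty$ for every
section, so (\ref{product}) holds without restriction. With
$Y = \varphi^{-1}(x_0)$, it says that
$(\varphi, \Pi) : X \rightarrow S \times Y$ is an isometry. Theorem \ref{main}
follows.

\begin{proof}[Proof of Corollary \ref{corLR}]
The base $S$ of the submetry has nonnegative curvature. By the splitting
theorem and the argument of Cheeger and Gromoll \cite{CG}, its universal cover
$\widetilde{S}$ is the product of a Euclidean space and a compact space. The
lift $\widetilde{\varphi} : \widetilde{X} \rightarrow \widetilde{S}$ is an
integrable submetry with simply connected base. By \cite[Theorem C]{LR}, its
local isometric sections fit together to give a continuous right inverse of
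$\widetilde{\varphi}$ through each point of $\widetilde{X}$. This right inverse
is locally distance preserving, and hence short. Now apply Theorem \ref{main}.

When $\varphi$ is the Sharafutdinov retraction, it is a homotopy equivalence.
The covering map then identifies $Y$ with a fiber of $\varphi$, in its
intrinsic metric. This is the statement conjectured in \cite{LR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsoul}]
Let $\varphi : X \rightarrow S$ be a short retraction that is homotopic to the
identity of $X$. Every section of $\varphi$ is homotopic to the inclusion.
Conversely, if $\sigma : S \rightarrow X$ is short and homotopic to the
inclusion, then $\varphi \circ \sigma$ is an isometry by (F6), so $\sigma(S)$
is the image of a section. Thus the union of the pseudo-souls is the closed set
$H$, which is independent of $\varphi$. If it has an interior point then
Theorem \ref{main} applies. The slices of the resulting product are the
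pseudo-souls, and $\varphi$ is the nearest point projection to the slice $S$.
Finally, if $S$ has a product neighborhood then the slices close to $S$ are
pseudo-souls, and they cover an open set.
\end{proof}

\begin{remark}
The Riemannian splitting theorems of \cite{St,Yi} start from the triviality of
the normal holonomy, which is a condition at the soul itself. Our hypothesis
concerns an open set, however small. The proof uses this twice: shortest paths
between nearby sections have to stay in $H$ in Lemma \ref{constant}, and the
function $w$ has to be defined on an open set in Lemma \ref{hconcave}. We do
not know whether a condition on the normal cones of the soul would suffice.
\end{remark}

\end{document}
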